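\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Mo}{M^\circ}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Diophantine parameters in families of surface flows]{On the measure of Diophantine parameters in families of flows on higher genus surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

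\begin{abstract}
Let $X$ be a $C^1$ vector field with finitely many zeros on a compact Riemann surface of genus at least two. We show that the angles $\theta$ for which $e^{i\theta}X$ is topologically equivalent to a Diophantine translation flow form a set of zero measure, unless the zeros of $X$, counted with minus their index, form a canonical divisor. Almost every translation flow is Diophantine in our sense, and nothing is assumed about the eigenvalues at the saddles.

It follows that these flows form a shy set in every $C^r$ topology. This is the opposite of what the theorems of Arnold and Herman give on the torus.
\end{abstract}
\maketitle

\section{Introduction}

Recall that, for a smooth circle diffeomorphism $f$, the map $f+t$ is conjugate to a Diophantine rotation for a set of parameters $t$ of positive Lebesgue measure. This was shown by V. Arnold \cite{Ar1} for analytic maps close to rotations and by M. Herman \cite{He} in general. Thus a theorem which holds for almost every rotation number describes a phenomenon that is observed with positive probability, in families of circle diffeomorphisms as well as in families of non-singular flows on the torus.

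Singularities change this picture. G. \'Swi\k{a}tek \cite{Sw} proved that, in families of critical circle maps, the parameters with irrational rotation number have zero measure. The same was obtained by K. Khanin and E. Vul \cite{KV} for maps with one break, and by S. Ghazouani \cite{Gh1} for piecewise affine maps with two breaks.

On surfaces of higher genus, the first return maps of flows are \emph{generalized interval exchange transformations} (GIETs), and rotations are replaced by standard interval exchanges. Much is known about GIETs with Lebesgue typical \emph{combinatorial rotation number}. S. Marmi, P. Moussa and J.-C. Yoccoz constructed wandering intervals \cite{MMY1} and described local conjugacy classes \cite{MMY2}. S. Ghazouani and C. Ulcigrai \cite{GU} proved rigidity in genus two. F. Trujillo and C. Ulcigrai \cite{TU} exhibited singular conjugacies. For circle maps with breaks and zero mean nonlinearity, F. Trujillo \cite{Tr} showed that the invariant measure has zero Hausdorff dimension.

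In all of these results the word `typical' refers to the rotation number, and one would like to know how often such rotation numbers occur in a family. Marmi, Moussa and Yoccoz ask whether the rotation number is irrational with positive probability in a generic family \cite[Problem 5]{MMY2}, and they expect a negative answer in higher genus. A related conjecture for transversally affine foliations is stated in \cite{Gh2}. The topological versions of these questions are settled by theorems of M. Peixoto \cite{Pe} and I. Liousse \cite{Li}, but, as the circle case shows, they say nothing about measure.

The renormalization methods of the works above apply to GIETs whose branches extend to diffeomorphisms of closed intervals. For a flow with hyperbolic saddles, this forces the two eigenvalues at each saddle to be opposite. A generic flow has no such property. Its return maps have power-law singularities, which may be critical points at some saddles and points of infinite derivative at others. Neither Denjoy's inequality nor the cross-ratio inequality is then available.

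In this work, we show that typical rotation numbers occur with zero probability in every genus $g\geq 2$, for arbitrary saddles and in class $C^1$. The obstruction is algebraic. If a rotated family of vector fields contains a positive measure set of Diophantine flows, then the zeros of the field must be those of a holomorphic $1$-form. For a non-singular flow on the torus this condition is empty, in agreement with the theorems of Arnold and Herman. Precise statements are given in Section \ref{sc: results}.

We do not answer the question of Marmi, Moussa and Yoccoz for flows in full. The case that we leave open is that of transitive flows which fail the Diophantine condition of Section \ref{sc: diophantine}.

\section{Preliminaries}

Throughout, $M$ is a closed oriented surface of genus $g\geq 2$, $\Sigma\subset M$ is a non-empty finite set, and $\Mo=M\setminus\Sigma$. A \emph{curve} is a simple closed curve in $\Mo$ which is neither contractible nor homotopic to a puncture. We denote by $i(\cdot,\cdot)$ the geometric intersection number of curves and measured foliations on $\Mo$, and by $|A|$ the Lebesgue measure of $A\subset\R$.

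\subsection{Teichm\"uller space}

Let $\cT$ be the Teichm\"uller space of $(M,\Sigma)$. The distance $d(S,S')$ is $\frac12\log K$, where $K$ is the dilatation of the Teichm\"uller map from $S$ to $S'$. We write $\|\eta\|_S$ for the $L^2$ norm of a $1$-form on $S$. The \emph{Hodge norm} $\|\xi\|_S$ of $\xi\in H^1(M,\R)$ is the least norm of a closed form representing $\xi$. A $K$-quasiconformal map changes these norms by a factor of at most $\sqrt K$.

We will use two formulas for the extremal length, due to S. Kerckhoff \cite{Ke} and to F. Gardiner and H. Masur \cite{GM}:
\begin{equation}
\label{eq: ext}
e^{2d(S,S')}=\sup_\gamma\frac{\Ext_S(\gamma)}{\Ext_{S'}(\gamma)},\qquad\quad \Ext_S(\gamma)=\sup_{\gamma'}\frac{i(\gamma,\gamma')^2}{\Ext_S(\gamma')}.
\end{equation}

\subsection{Translation surfaces}

A \emph{translation structure} $q$ on $(M,\Sigma)$ is a complex structure on the topological surface $M$, together with a holomorphic $1$-form $\omega$ of area one whose zeros lie in $\Sigma$. We also write $q$ for the underlying point of $\cT$, and we call $\dv\omega$ the divisor of $q$. Saddle connections join points of $\Sigma$, and $\sys(q)$ is the length of the shortest one. The Teichm\"uller flow $g_\tau$ multiplies horizontal lengths by $e^\tau$ and vertical lengths by $e^{-\tau}$.

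\subsubsection{Flat lengths}
\label{sc: flat}

For a curve or a measured foliation $F$, let
\[h(F)=i(F,|\mathrm{Re}\,\omega|),\qquad v(F)=i(F,|\mathrm{Im}\,\omega|),\qquad L(F)=h(F)+v(F).\]
For a straight segment, $h$ and $v$ denote its horizontal and vertical extents, and $L$ their sum. The following facts are standard. See \cite{Ra, DLR} for the first two and \cite[Section 5]{MS} for the third.

\begin{enumerate}[(F1)]
\item Every curve, and every essential arc with endpoints in $\Sigma$, can be tightened to a geodesic made of saddle connections. This increases neither the horizontal nor the vertical variation. For a curve $\gamma$, the variations of the geodesic are $h(\gamma)$ and $v(\gamma)$. The number of transverse crossings in $\Mo$ between the geodesics of $\gamma$ and $\gamma'$, counted with multiplicity, is at most $i(\gamma,\gamma')$.
\item $i(F,F')\leq C\sys(q)^{-2}L(F)L(F')$.
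\item An immersed Euclidean disc in $\Mo$ has radius at most $C/\sys(q)$.
\end{enumerate}
Here $C$ depends only on $g$ and $\#\Sigma$. Using the flat metric in the definition of extremal length gives $\Ext_q(\gamma')\geq L(\gamma')^2/2$. Hence, by (F2) and (\ref{eq: ext}),
\begin{equation}
\label{eq: ext_flat}
\Ext_q(\gamma)\leq C\sys(q)^{-4}L(\gamma)^2.
\end{equation}

\subsubsection{The Diophantine condition}
\label{sc: diophantine}

We say that $q$ is \emph{Diophantine} if
\begin{enumerate}[(D1)]
\item $\frac1\tau\log\sys(g_\tau q)\to0$ as $\tau\to+\infty$;
\item there is a $g$-dimensional subspace $N\subset H^1(M,\R)$ such that $\|\xi\|_{g_\tau q}$ decays exponentially as $\tau\to+\infty$, for every $\xi\in N$.
\end{enumerate}
This is a geometric counterpart of the restricted Roth type condition of \cite{MMY2}. Since $\log\sys$ is Lipschitz along orbits, (D1) holds almost everywhere for any $g_\tau$-invariant probability measure. So does (D2), provided that no Kontsevich--Zorich exponent of the measure vanishes. For the Masur--Veech measures, this is a theorem of G. Forni \cite{Fo}. In particular, almost every irreducible interval exchange has a Diophantine suspension.

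\subsection{The Abel--Jacobi map}

Given a symplectic basis $(a_j,b_j)_{j=1}^g$ of $H_1(M,\Z)$ and $S\in\cT$, let $\varphi_1,\dots,\varphi_g$ be the holomorphic $1$-forms on $S$ with $\int_{a_k}\varphi_j=\delta_{jk}$. If $\xi\in H^1(M,\R)$ has $a$-periods $c_1,\dots,c_g$, then
\begin{equation}
\label{eq: periods}
\Big\|\sum c_j\varphi_j\Big\|_S\leq\sqrt2\,\|\xi\|_S.
\end{equation}
Indeed, let $\varphi=\sum c_j\varphi_j$. Both $\xi-[\mathrm{Re}\,\varphi]$ and $*\mathrm{Re}\,\varphi=\mathrm{Im}\,\varphi$ have zero $a$-periods. By the bilinear relations, $\xi-[\mathrm{Re}\,\varphi]$ is therefore orthogonal to $[\mathrm{Re}\,\varphi]$.

Let $D$ be a divisor of degree $2g-2$ supported on $\Sigma$. The class of $D-K_S$ is a point of the Jacobian $H^0(K_S)^*/H_1(M,\Z)$, and it depends holomorphically on $S$. Since $\cT$ is simply connected, this point has a holomorphic \emph{lift} $S\mapsto\nu_S\in H^0(K_S)^*$. There are countably many lifts, and any two differ by an element of $H_1(M,\Z)$. By Abel's theorem, $D$ is canonical on $S$ if and only if some lift vanishes at $S$. If $q$ has divisor $D$ and $\nu_q=0$, then $\nu_{g_\tau q}=0$ for all $\tau$, by continuity.

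\subsection{Pencils of vector fields}

Let $X,Y$ be $C^1$ vector fields on $\Mo$ which form a positive basis at every point. We give $\Mo$ the metric for which this basis is orthonormal, and we denote its area form by $dA$. We call $(X,Y)$ a \emph{pencil} if the conformal structure of this metric extends across $\Sigma$. We then set
\[X_\theta=\cos\theta\,X+\sin\theta\,Y,\qquad\quad D=-\sum_{p\in\Sigma}\ind_p(X)\,p.\]
By the Poincar\'e--Hopf theorem, $D$ has degree $2g-2$. The basic example is $(X,iX)$, where $X$ is a $C^1$ vector field with zero set $\Sigma$ on a Riemann surface.

A pencil is \emph{non-degenerate} if $X$ and $Y$ extend to $C^1$ vector fields on $M$ which vanish on $\Sigma$, and if $\det(X,Y)\geq c\dist(\cdot,\Sigma)^2$ in a smooth metric, for some $c>0$. These two requirements give the conformal structure bounded dilatation, so they imply that it extends.

We say that $X_\theta$ is \emph{Diophantine} if its orbits in $\Mo$ are the vertical leaves of a Diophantine translation structure on $(M,\Sigma)$. In other words, $X_\theta$ is topologically equivalent to a Diophantine translation flow. No regularity of the equivalence is required. As the index is a topological invariant, this translation structure has divisor $D$.

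\subsubsection{The holomorphic disc of a pencil}

Let $\zeta$ be the complex $1$-form with $\zeta(X)=1$ and $\zeta(Y)=i$. For $w$ in the unit disc $\D$, let $S_w$ be the Riemann surface on which $\zeta-w\bar\zeta$ has type $(1,0)$. Its Beltrami coefficient on $S_0$ is $-w\bar\zeta/\zeta$, so $w\mapsto S_w\in\cT$ is holomorphic. For $t\in\R$ and $0<y\leq1$, put
\[w(t,y)=\frac{1-y}{1+y}\,e^{2it}.\]
For $w=w(t,y)$, the form $\zeta-w\bar\zeta$ sends $uX_t+u'X_{t+\pi/2}$ to a fixed multiple of $yu+iu'$. Hence $d(S_0,S_w)\leq\frac12\log\frac1y$ and, writing $\|\cdot\|_w$ for $\|\cdot\|_{S_w}$,
\begin{equation}
\label{eq: norm}
\|\eta\|_w^2=\int_{\Mo}\Big(y^{-1}|\eta(X_t)|^2+y\,|\eta(X_{t+\pi/2})|^2\Big)\,dA.
\end{equation}

\subsubsection{Transverse measures}

By a \emph{transverse measure} for $X_s$ we mean a locally finite, atomless, holonomy invariant measure $\mu_s$ on the transversals to $X_s$ in $\Mo$. It has local primitives $u_s$, which are continuous, constant along $X_s$, and non-decreasing along $X_{s+\pi/2}$. When these primitives extend continuously to $\Sigma$, they define a class $[\mu_s]\in H^1(M,\R)$. We denote by $m_s$ the measure on $\Mo$ which is locally the product of $\mu_s$ with the time of the flow.

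For $0<|s-s'|<\pi$, the fields $X_s$ and $X_{s'}$ are transverse, so $\mu_s\times\mu_{s'}$ is a measure on $\Mo$. We write
\[I(s,s')=(\mu_s\times\mu_{s'})(\Mo).\]

\section{Statement of the main result}
\label{sc: results}

\begin{theorem}
\label{thm: main}
Let $(X,Y)$ be a pencil on a surface of genus $g\geq2$. If $X_\theta$ is Diophantine for a set of angles $\theta$ of positive Lebesgue measure, then $D$ is a canonical divisor on $S_w$ for every $w\in\D$.
\end{theorem}

The exceptional case does occur. For almost every translation surface, almost every direction of the linear pencil is Diophantine.

A flow can have a Diophantine rotation number and be only semi-conjugate to the linear model, because of wandering intervals or of sinks and sources. Such a flow has a non-trivially recurrent orbit which is not dense. The next statement covers these flows too.

\begin{theorem}
\label{thm: dichotomy}
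Let $(X,Y)$ be a non-degenerate pencil such that $D$ is not canonical on $S_0$. Then, for almost every $\theta$, either
\begin{enumerate}
\item $X_\theta$ has no non-trivially recurrent orbit, or
\item $X_\theta$ has a dense orbit and is not Diophantine.
\end{enumerate}
\end{theorem}

A universally measurable subset of a separable Fr\'echet space is \emph{shy} if some Borel probability measure vanishes on all of its translates. Countable unions of shy sets are shy \cite{Ch, HSY}.

\begin{corollary}
\label{cor: shy}
Let $g\geq2$ and $1\leq r\leq\infty$. Outside a shy set, every $C^r$ vector field on $M$ has non-degenerate zeros and satisfies one of the two alternatives of Theorem \ref{thm: dichotomy}. In particular, the Diophantine vector fields form a shy set.
\end{corollary}

\subsection{Strategy of proof}

The disc $w\mapsto S_w$ is a higher genus version of Arnold's complex rotation number \cite{Ar2, BG}. We will show that, along almost every Diophantine radius, it stays within sublinear distance of Teichm\"uller rays on which $D$ is canonical. By (D2), the Abel--Jacobi image of $D-K$ then tends to zero along these radii. A holomorphic function of moderate growth cannot decay in this way on a set of positive measure unless it vanishes identically. This use of boundary uniqueness is in the spirit of Kotani theory \cite{Ko}.

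Let us isolate the last step. A set $\cQ$ of translation structures with divisor $D$ is \emph{uniformly Diophantine} if
\begin{enumerate}[(U1)]
\item the convergence in (D1) is uniform on $\cQ$;
\item there are a symplectic basis and constants $C,c>0$ such that, for every $q\in\cQ$ and every $j$, some class $\xi_j\in H^1(M,\R)$ with $a$-periods $(\delta_{jk})_k$ satisfies $\|\xi_j\|_{g_\tau q}\leq Ce^{-c\tau}$ for all $\tau\geq0$;
\item a single lift $\nu$ vanishes at every $q\in\cQ$.
\end{enumerate}

\begin{proposition}
\label{prop: criterion}
Let $(X,Y)$ be a pencil, let $\cQ$ be uniformly Diophantine, let $Z\subset[0,\pi)$ have positive measure, and let $\kappa>0$. Suppose that for every $t\in Z$, every $\epsilon>0$ and all sufficiently small $y$, there are $q\in\cQ$ and $\tau\geq\kappa\log\frac1y$ such that
\[d\big(S_{w(t,y)},\,g_\tau q\big)\leq\epsilon\tau.\]
Then $D$ is canonical on $S_w$ for every $w\in\D$.
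\end{proposition}

We prove Proposition \ref{prop: criterion} in Section \ref{sc: criterion}, and we verify its hypothesis in Section \ref{sc: main}. The invariant measure of a single flow may well be singular. However, its average over a positive measure set of angles has a square integrable density, whose norm is controlled by intersection numbers. This fact takes the place of distortion estimates. Theorem \ref{thm: dichotomy} and Corollary \ref{cor: shy} are proved in Section \ref{sc: consequences}.

\section{Proof of the canonical divisor criterion}
\label{sc: criterion}

We first bound $\nu$ in terms of the distance to a translation surface.

\begin{lemma}
\label{lemma: growth}
Let $q$ be a translation structure with divisor $D$, and let $\nu$ be the lift with $\nu_q=0$. For every $S\in\cT$ and every holomorphic $1$-form $\varphi$ on $S$,
\[|\nu_S(\varphi)|\leq C\sys(q)^{-2}\,e^{d(q,S)}\,\|\varphi\|_S,\]
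where $C$ depends only on $g$ and $\#\Sigma$.
\end{lemma}

\begin{proof}
We may assume that $S\neq q$. Let $f:q\to S$ be the Teichm\"uller map, with initial and terminal quadratic differentials $Q$ and $Q'$. These have at most simple poles, located in $\Sigma$, and $f$ carries $\dv Q$ to $\dv Q'$. The meromorphic function $R=\omega^2/Q$ on $q$ has divisor
\[2D-\dv Q=\sum n_kx_k,\qquad\text{with }\sum n_k=0\text{ and }\sum|n_k|\leq C.\]
Let $\Gamma$ be the preimage under $R$ of a path from $\infty$ to $0$, with $\Gamma=0$ if $R$ is constant. This is a $1$-chain with boundary $\dv R$. The trace under $R$ of a holomorphic form is holomorphic on the sphere, hence zero. So every harmonic $1$-form on $q$ has zero integral over $\Gamma$.

The chain $f(\Gamma)$ has boundary $2D-\dv Q'$, which is linearly equivalent to $2(D-K_S)$. Thus $\int_{f(\Gamma)}$ and $2\nu_S$ differ by an element of $H_1(M,\Z)$. Both vary continuously along the Teichm\"uller geodesic from $q$ to $S$, and both vanish at $q$. Hence
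\[2\nu_S(\varphi)=\int_{f(\Gamma)}\varphi.\]
Write $f^*\varphi=\alpha+dU$, where $\alpha$ is harmonic on $q$ and $U$ is a continuous function on $M$. Then $\|\alpha\|_q\leq\|f^*\varphi\|_q\leq e^{d(q,S)}\|\varphi\|_S$, and
\[2\nu_S(\varphi)=\sum n_kU(x_k).\]

It remains to bound the oscillation of $U$. Cover $q$ by at most $C\sys(q)^{-2}$ metric discs, with radii comparable to $\sys(q)$, whose doubles are embedded Euclidean discs or cones. The real and imaginary parts of the local primitives of $\alpha$ and of $f^*\varphi$ are continuous $W^{1,2}$ functions which satisfy the maximum principle. By the Courant--Lebesgue lemma, their oscillation is at most $C\|f^*\varphi\|_q$ on some circle between a given disc and its double, and therefore on the disc itself. Since $M$ is connected, the oscillation of $U$ is at most $C\sys(q)^{-2}\|f^*\varphi\|_q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: criterion}]
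Take the basis given by (U2) and the lift given by (U3). The functions $\nu_j(w)=\nu_{S_w}(\varphi_j)$ are holomorphic on $\D$. By Lemma \ref{lemma: growth}, (\ref{eq: periods}) and (U2),
\begin{equation}
\label{eq: key}
|\nu_j(w)|\leq C\sys(g_\tau q)^{-2}\,e^{2d(S_w,\,g_\tau q)}\,e^{-c\tau}
\end{equation}
for all $w\in\D$, $q\in\cQ$ and $\tau\geq0$.

We use (\ref{eq: key}) twice. With $\tau=0$ and a fixed $q$, it gives
\[|\nu_j(w(t,y))|\leq C/y\qquad\text{for all }t\text{ and }y.\]
For $t\in Z$, take instead the pair $q,\tau$ provided by the hypothesis with $\epsilon=c/8$. In view of (U1), we get
\[|\nu_j(w(t,y))|\leq e^{-c\tau/2}\leq y^{c'}\qquad\text{for all small }y,\text{ where }c'=c\kappa/2.\]

Let $p(w)$ be the harmonic measure of $\{e^{2it}\mid t\in Z\}$ seen from $w\in\D$. Apply the Poisson inequality to the subharmonic function $w\mapsto\log\big|\nu_j\big(\frac{1-y}{1+y}w\big)\big|$, and divide by $\log\frac1y$. By the two bounds above and Fatou's lemma,
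\[\limsup_{y\to0}\frac{\log\big|\nu_j\big(\frac{1-y}{1+y}w\big)\big|}{\log(1/y)}\leq1-p(w)-c'p(w).\]
Since $|Z|>0$, we have $\sup p=1$, so the right-hand side is negative on a non-empty open set. On this set $\nu_j=0$. Hence every $\nu_j$ vanishes identically, and $D$ is canonical on every $S_w$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}
\label{sc: main}

The proof rests on three lemmas. The first says that positivity of intersections forces H\"older regularity almost everywhere. We set $\beta=1/(4g)$.

\begin{lemma}
\label{lemma: holder}
Let $E\subset\R$ be bounded and measurable, and let $\xi:E\to H^1(M,\R)$ be bounded and measurable. Suppose that $\xi(s)\cdot\xi(s')\geq0$ whenever $s<s'$. Then, for almost every $t\in E$, there is $C_t$ such that
\[|\xi(t)\cdot\xi(s)|\leq C_t|t-s|^\beta\qquad\text{for all }s\in E.\]
\end{lemma}

\begin{proof}
For $y=2^{-k}$, partition the range of $\xi$ into $O(y^{-1/2})$ cells of diameter at most $y^\beta$. From the preimage of each cell, discard the points within $y$ of its supremum or its infimum. The discarded set has measure $O(y^{1/2})$, so almost every $t$ is discarded for only finitely many $k$.

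Suppose that $t$ is not discarded, and let $s\in E\cap(t,t+y]$. There is $t'>s$ such that $\xi(t')$ lies in the cell of $\xi(t)$. Hence
\[0\leq\xi(t)\cdot\xi(s)\leq\xi(t)\cdot\xi(s)+\xi(s)\cdot\xi(t')=\xi(s)\cdot\big(\xi(t')-\xi(t)\big)\leq Cy^\beta.\]
The case $s<t$ is symmetric.
\end{proof}

The second lemma is the averaging estimate.

\begin{lemma}
\label{lemma: averaging}
Let $y\leq\frac12$ and let $B\subset[t-y,t+y]$ be compact. For $s\in B$, let $\mu_s$ be a transverse measure for $X_s$, and suppose that $m_s$ depends weakly continuously on $s$. Then, for every continuous $1$-form $\eta$ with compact support in $\Mo$,
\[\int_B\int_{\Mo}|\eta(X_s)|\,dm_s\,ds\leq C\left(y\iint_{B\times B}\frac{I(s,s')}{|s-s'|}\,ds\,ds'\right)^{1/2}\|\eta\|_{w(t,y)},\]
where $C$ is an absolute constant.
\end{lemma}

The third lemma says that, along a thick piece of a Teichm\"uller ray, two intersection numbers determine the length of a curve.

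\begin{lemma}
\label{lemma: filling}
There are $C,\delta_0>0$, depending only on $g$ and $\#\Sigma$, with the following property. Let $0<\delta<\delta_0$ and suppose that $\sys(g_\tau q)\geq\delta$ for $0\leq\tau\leq C\log\frac1\delta$. Let $F$ be a measured foliation with $\delta\leq L(F)\leq\delta^{-1}$ and $h(F)\geq\delta L(F)$. Then, for every measured foliation $G$,
\[\delta^CL(G)\leq h(G)+i(G,F)\leq\delta^{-C}L(G).\]
\end{lemma}

We postpone the proofs of Lemmas \ref{lemma: averaging} and \ref{lemma: filling} to the end of this section.

\begin{proof}[Proof of Theorem \ref{thm: main}]
The triples formed by an angle $s$, a Diophantine translation surface, and a topological equivalence from $X_s$ to its vertical flow form a Borel subset of a Polish space. By the Jankov--von Neumann theorem, the set of Diophantine angles is Lebesgue measurable, and the translation structure $q_s$ can be chosen measurably. Let $\mu_s$ be the transverse measure $|\mathrm{Re}\,\omega|$ of $q_s$. We also regard it as a measured foliation.

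We claim that, for Diophantine angles $s<s'<s+\pi$,
\begin{equation}
\label{eq: intersection}
0<I(s,s')=[\mu_s]\cdot[\mu_{s'}]=i(\mu_s,\mu_{s'}).
\end{equation}
Both measures have full support, so the maps $u_s+iu_{s'}$ form a translation atlas on $\Mo$. On a punctured neighbourhood of $p\in\Sigma$, the function $u_s+iu_{s'}$ is holomorphic for this atlas, is not constant, and has a limit at $p$. By the reflection principle, this end is therefore conformally a puncture. Hence $du_s+i\,du_{s'}$ extends to a holomorphic form on $M$. Each of the three numbers in (\ref{eq: intersection}) is its area.

Next we make the data uniform. The space $N$ in (D2) is Lagrangian, because $|\xi\cdot\xi'|\leq\|\xi\|_S\|\xi'\|_S$ for every $S$. Rational Lagrangian subspaces are dense, so for some symplectic basis the $a$-periods identify $N$ with $\R^g$. There are countably many bases and countably many lifts $\nu$. By the theorems of Lusin and Egorov and by Lemma \ref{lemma: holder}, there is thus a compact set $E$ of Diophantine angles, with $|E|>0$ and diameter less than $1$, such that:
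\begin{itemize}
\item the isotopy class of $q_s$ and the measure $m_s$ depend continuously on $s\in E$;
\item $\cQ=\{q_s\mid s\in E\}$ is uniformly Diophantine;
\item $I(s,s')\leq C|s-s'|^\beta$ for all distinct $s,s'\in E$.
\end{itemize}
Since $X_{\theta+\pi}=-X_\theta$, we may take $E\subset[0,\pi)$. We will verify the hypothesis of Proposition \ref{prop: criterion}, with $\kappa=\beta/3$, at every density point $t$ of $E$.

Fix $\epsilon>0$. Let $y$ be small, and put $w=w(t,y)$ and $A=E\cap[t-y,t+y]$, so that $y\leq|A|\leq2y$. For an integer $\tau$, consider the symmetric set
\[\mathcal G_\tau=\big\{(s,s')\in A\times A\ \big|\ e^{-2\tau-2}<I(s,s')\leq e^{-2\tau}\big\}.\]
These sets cover $A\times A$ off the diagonal. By the H\"older bound, they are empty for $\tau<\kappa\log\frac1y$. Since $\sum_{\tau\geq2}\tau^{-2}<1$, we can fix $\tau\geq\kappa\log\frac1y$ such that $\mathcal G=\mathcal G_\tau$ has area at least $|A|^2/\tau^2$. By the Cauchy--Schwarz inequality, there is $s_0\in A$ such that
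\[\mathcal P=\{(s,s')\in\mathcal G\mid(s_0,s)\in\mathcal G\}\]
has area at least $|A|^2/\tau^4$.

Let $\delta=e^{-\epsilon\tau}$. We write $U\preceq V$ if $U\leq\delta^{-C}V$ for all small $y$, where $C$ depends only on $g$ and $\#\Sigma$. We write $U\asymp V$ if also $V\preceq U$. Constants and powers of $\tau$ are absorbed by this notation. Let $F_s=e^\tau\mu_s$, which is the vertical measured foliation of $g_\tau q_s$, and let $L_s$ be the function $L$ of that surface.

Let $(s,s')\in\mathcal G$. On $g_\tau q_s$ we have $h(F_{s'})=e^{2\tau}I(s,s')\in(e^{-2},1]$. Moreover, $v(F_{s'})$ is the intersection of $\mu_{s'}$ with the horizontal foliation of $q_s$, which is bounded on $E\times E$. By (U1), Lemma \ref{lemma: filling} applies to $g_\tau q_s$ and $F_{s'}$ once $y$ is small. Exchanging the roles of $s$ and $s'$ as well, we obtain
\[L_s(\cdot)\asymp i(\cdot,F_s)+i(\cdot,F_{s'})\asymp L_{s'}(\cdot).\]
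Consequently,
\begin{equation}
\label{eq: comparison}
L_{s_0}(\cdot)\asymp i(\cdot,F_s)+i(\cdot,F_{s'})\qquad\text{for all }(s,s')\in\mathcal P.
\end{equation}

Evaluating (\ref{eq: comparison}) at $F_s$ and at $F_{s'}$ shows that $\mathcal P\subset B\times B$, where $B$ is the compact set $\{s\in A\mid L_{s_0}(F_s)\leq\delta^{-C}\}$ for a suitable $C$. Integrating (\ref{eq: comparison}) over $\mathcal P$ then gives, for every curve $\gamma$,
\begin{equation}
\label{eq: lower}
y\,L_{s_0}(\gamma)\preceq\int_Bi(\gamma,F_s)\,ds.
\end{equation}

We now bound the same integral from above. By (F2) and the definition of $B$, we have $I(s,s')\preceq e^{-2\tau}$ on $B\times B$. Using the H\"older bound instead when $|s-s'|^\beta\leq e^{-2\tau}$, we get
\begin{equation}
\label{eq: energy}
\iint_{B\times B}\frac{I(s,s')}{|s-s'|}\,ds\,ds'\preceq y\,e^{-2\tau}.
\end{equation}
By the definition of extremal length through annuli, there are an annulus in $\Mo$ with core $\gamma$ and a smooth function $\psi$ on it, equal to $0$ near one end and to $1$ near the other, such that $\|d\psi\|_w^2\leq2\Ext_{S_w}(\gamma)$. For almost every value in $(0,1)$, the corresponding level set of $\psi$ contains a curve homotopic to $\gamma$. The coarea formula along the orbits of $X_s$ therefore gives
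\[i(\gamma,\mu_s)\leq\int|d\psi(X_s)|\,dm_s.\]
By Lemma \ref{lemma: averaging} and (\ref{eq: energy}),
\begin{equation}
\label{eq: upper}
\int_Bi(\gamma,F_s)\,ds\preceq y\,\Ext_{S_w}(\gamma)^{1/2}.
\end{equation}

Combining (\ref{eq: ext_flat}), (\ref{eq: lower}) and (\ref{eq: upper}), we find that, uniformly in $\gamma$,
\[\Ext_{g_\tau q_{s_0}}(\gamma)\preceq L_{s_0}(\gamma)^2\preceq\Ext_{S_w}(\gamma).\]
Kerckhoff's formula (\ref{eq: ext}) now gives $d(S_w,g_\tau q_{s_0})\leq C\epsilon\tau$, with $C$ depending only on $g$ and $\#\Sigma$. As $\epsilon$ was arbitrary, Proposition \ref{prop: criterion} applies.
\end{proof}

\subsection{Proof of Lemma \ref{lemma: averaging}}

The argument is modelled on R. Kaufman's proof of the projection theorem \cite{Ka}. Let $m=\int_Bm_s\,ds$. Denote by $\mathcal E$ the double integral in the statement, which we may assume to be finite. We will show that
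\begin{equation}
\label{eq: density}
m=\rho\,dA\qquad\text{with}\qquad\int\rho^2\,dA\leq C\mathcal E.
\end{equation}
This suffices. Indeed, $|\eta(X_s)|\leq|\eta(X_t)|+y|\eta(X_{t+\pi/2})|$ for $s\in B$, and by (\ref{eq: norm}) the right-hand side has norm at most $\sqrt{2y}\,\|\eta\|_{w(t,y)}$ in $L^2(dA)$.

Fix a compact set $K\subset\Mo$, and let
\[N_r(s,s')=(m_s\otimes m_{s'})\big\{(x,x')\in K\times\Mo\ \big|\ \dist(x,x')<r\big\}.\]
Write $\Delta=|s-s'|$. Around each point of $K$ there is a flow box for $X_s$, of size depending only on $K$, which is nearly isometric. In this box the orbits of $X_s$ are horizontal, and those of $X_{s'}$ have slope of constant sign and of size between $\Delta/2$ and $2\Delta$.

Suppose first that $\Delta\geq\Lambda r$, where $\Lambda$ is large in terms of $K$. If $\dist(x,x')<r$, then the $X_s$-orbit of $x$ and the $X_{s'}$-orbit of $x'$ meet at a point $z$, within distance $Cr/\Delta$ of $x$. Parametrize the pair $(x,x')$ by $z$ and by the times $u,u'$ from $z$ to $x$ and to $x'$. In these coordinates, $m_s\otimes m_{s'}$ is $(\mu_s\times\mu_{s'})\otimes du\,du'$. We have $|u|\leq Cr/\Delta$, and for given $z$ and $u$ the time $u'$ lies in an interval of length $Cr$. Hence
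\[N_r(s,s')\leq Cr^2\,I(s,s')/\Delta,\]
with $C$ absolute.

The pairs with $\Delta<\Lambda r$ have area $O(r)$. For every pair we have $N_r(s,s')\leq r\,\epsilon_{s'}(r)$, where $\epsilon_{s'}(r)$ is uniformly bounded and tends to $0$ with $r$, because $\mu_{s'}$ has no atoms. By dominated convergence, these pairs contribute $o(r^2)$ to $\iint N_r$. Therefore
\[\limsup_{r\to0}\ r^{-2}\,(m\otimes m)\big\{(x,x')\in K\times\Mo\ \big|\ \dist(x,x')<r\big\}\leq C\mathcal E.\]
So the averages of $m|_K$ over balls of radius $r/2$ have squared $L^2$ norm at most $C\mathcal E+o(1)$. Taking a weak limit and letting $K$ exhaust $\Mo$, we obtain (\ref{eq: density}). \qed

\subsection{Proof of Lemma \ref{lemma: filling}}

All the constants $C_k$ below depend only on $g$ and $\#\Sigma$, and $\delta$ is small. The upper bound follows from (F2).

For the lower bound, we start with an observation. Let $T\geq1$, and suppose that $\sys(g_\tau q)\geq\delta$ for $e^\tau=2T/\delta$. Then every saddle connection $\sigma$ of $q$ satisfies
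\begin{equation}
\label{eq: separation}
v(\sigma)\leq T\quad\Longrightarrow\quad h(\sigma)\geq\frac{\delta^2}{4T}.
\end{equation}
From this we deduce a quantitative form of minimality. Statements of this kind are known for Roth type maps; compare \cite[Appendix C]{MMY2}.

\begin{claim}
There are $C_1,C_2$ with the following property. Suppose that $\sys(g_\tau q)\geq\delta$ for $0\leq\tau\leq C_2\log\frac1\delta$. Let $J$ be an embedded straight segment of length at most $1$ with $h(J)\geq\delta^2/4$. Then every embedded vertical segment of length $\delta^{-C_1}$ meets $J$, and every vertical saddle connection is longer than $4\delta^{-C_1}$.
\end{claim}

\begin{proof}[Proof of the Claim]
We choose $C_2$ last, so large that (\ref{eq: separation}) is available for every $T$ that appears.

Let $T_0=\delta^{-5}$. Each third of $J$ contains a regular point whose upward vertical orbit reaches $\Sigma$ within time $T_0$. Otherwise, $\Mo$ would contain an immersed rectangle of width $\delta^2/12$ and height $T_0-1$. A suitable $g_\tau$ would turn it into a square of side comparable to $\delta^{-3/2}$, which contradicts (F3). After shrinking $J$, we may thus assume that both of its endpoints reach $\Sigma$ within time $T_0$.

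The first return map of the vertical flow to $J$ exchanges at most $n$ intervals, where $n$ depends only on $g$ and $\#\Sigma$. The return time is constant on each interval. Let $T_0\leq T\leq\delta^{-3n}T_0$. We show that if some return time exceeds $T$, then some return time lies in $(T,\delta^{-3}T]$.

Suppose not. Let $J'$ be a maximal segment made of intervals with return time greater than $T$. These times then exceed $\delta^{-3}T$, and the area is one, so $h(J')\leq\delta^3/T$. An endpoint of $J'$ is either an endpoint of $J$, or an endpoint of an interval with return time at most $T$. In the latter case, its orbit hits $\Sigma$ or an endpoint of $J$ within time $T$. So both endpoints of $J'$ reach $\Sigma$ within time $2T$. Together with $J'$, these two orbit segments form an arc with endpoints in $\Sigma$, which is essential since its horizontal holonomy is not zero. By (F1), there is a saddle connection with $h\leq\delta^3/T$ and $v\leq5T$. This contradicts (\ref{eq: separation}).

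As there are at most $n$ return times, they are all at most $H=\delta^{-3n}T_0$. The vertical sides of the towers over $J$ have total length at most $2nH$. If the closed towers did not cover $M$, there would be a vertical saddle connection of length at most $2nH$, which (\ref{eq: separation}) excludes. Hence every embedded vertical segment longer than $2nH$ meets $J$. This determines $C_1$, and the last assertion is again (\ref{eq: separation}).
\end{proof}

Weighted curves are dense among measured foliations, and intersection numbers are continuous. So it suffices to find $C_3$ and $C_4$ such that any two curves $\gamma,\gamma'$ with
\[h(\gamma)\leq\delta^{C_3}L(\gamma),\qquad h(\gamma')\geq\tfrac\delta2L(\gamma')\]
satisfy $i(\gamma,\gamma')\geq\delta^{C_4}L(\gamma)L(\gamma')$. Represent both curves by saddle connections, as in (F1).

The saddle connections $\sigma'$ of $\gamma'$ with $h(\sigma')\geq\frac\delta4L(\sigma')$ have total length at least $\frac\delta4L(\gamma')$. Cut them into pieces of length between $\delta$ and $2\delta$. We obtain at least $L(\gamma')/8$ pieces $J$, each with $h(J)\geq\delta^2/4$.

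At least half of $L(\gamma)$ is carried by saddle connections $\sigma$ with $h(\sigma)\leq2\delta^{C_3}L(\sigma)$. Fix one of them, and let $q'$ be obtained from $q$ by the horizontal shear which makes $\sigma$ vertical. This shear has size at most $4\delta^{C_3}$, and conjugation by $g_\tau$ multiplies its size by $e^{2\tau}$. Taking $C_3$ large in terms of $C_2$, we get $\sys(g_\tau q')\geq\delta/2$ for $0\leq\tau\leq C_2\log\frac2\delta$. On $q'$, each piece still satisfies $h(J)\geq\delta^2/16$.

We can therefore apply the Claim to $q'$, with $\delta/2$ in place of $\delta$. It shows that the interior of $\sigma$ meets each piece at least $\frac14(\delta/2)^{C_1}L(\sigma)$ times. These crossings are transverse and lie in $\Mo$, and each belongs to at most two pieces of a given $\sigma'$. Summing over $\sigma$ and over the pieces, we conclude by (F1). \qed

\section{Proof of Theorem \ref{thm: dichotomy} and Corollary \ref{cor: shy}}
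\label{sc: consequences}

Theorem \ref{thm: dichotomy} follows at once from Theorem \ref{thm: main} and the next lemma.

\begin{lemma}
\label{lemma: dense}
Let $(X,Y)$ be a non-degenerate pencil. For almost every $\theta$, every non-trivially recurrent orbit of $X_\theta$ is dense in $M$.
\end{lemma}

\begin{proof}
The linear parts $DX_\theta(p)$, $p\in\Sigma$, are invertible. At a zero of index one, their trace cannot vanish for all $\theta$, since a traceless matrix of positive determinant cannot be joined to its negative through such matrices. So, outside a finite set of angles, every zero is a hyperbolic saddle, sink or source.

By the structure theorem of C. Gutierrez \cite{Gu}, the closure of a non-trivially recurrent orbit carries a transverse measure which gives positive mass to a closed transversal. This measure vanishes near sinks and sources, and its primitives extend continuously to the saddles. It therefore has a class in $H^1(M,\R)$, and this class is not zero.

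Suppose that the lemma fails. Selecting measurably as before, we find an open disc $V\subset\Mo$, a compact set $E$ with $|E|>0$ and diameter less than $1$, and transverse measures $\mu_s$, $s\in E$, all vanishing on $V$. We may assume that $m_s$ and $[\mu_s]$ are continuous in $s$. We may also assume that, in a fixed symplectic basis, the vector $c(s)\in\R^g$ of $a$-periods of $[\mu_s]$ is never zero.

For $s<s'$ in $E$, we still have $I(s,s')=[\mu_s]\cdot[\mu_{s'}]$. Indeed, $du_s\wedge du_{s'}=\mu_s\times\mu_{s'}$ on $\Mo$. Cutting off $u_s-u_s(p)$ in a small ball around a saddle $p$ produces an error bounded by a constant times the oscillation of $u_s$ on that ball, and this tends to zero. By Lemma \ref{lemma: holder}, after shrinking $E$ we have $I(s,s')\leq C|s-s'|^\beta$.

Let $t$ be a density point of $E$, and put $w=w(t,y)$ and $A=E\cap[t-y,t+y]$. By Lemma \ref{lemma: averaging}, the closed current $\bar\mu=|A|^{-1}\int_Adu_s\,ds$ is an $L^2$ form, with $\|\bar\mu\|_w\leq Cy^{\beta/2}$. It vanishes on $V$, and its vector $c^y$ of $a$-periods tends to $c(t)$ as $y\to0$. Let $\varphi_j(w)$ be the normalized forms on $S_w$, and let $\mathcal H$ be the space of closed complex $L^2$ forms on $M$ with zero $a$-periods. By (\ref{eq: periods}),
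\begin{equation}
\label{eq: small_form}
\alpha_y=\sum_jc^y_j\,\varphi_j(w)-\bar\mu\in\mathcal H,\qquad\|\alpha_y\|_w\to0\quad\text{as }y\to0.
\end{equation}

Write forms as $\alpha=\alpha'\zeta+\alpha''\bar\zeta$. For $\alpha\in\mathcal H$, the bilinear relations give $\|\alpha'\|=\|\alpha''\|$ in $L^2(dA)$. By Hodge theory on $S_0$, both $\alpha\mapsto\alpha'$ and $\alpha\mapsto\alpha''$ map $\mathcal H$ onto $L^2(dA)$. Hence $\alpha'=U\alpha''$ for a unitary operator $U$. The $(0,1)$-part of a form $\alpha$ on $S_w$ is
\[\frac{\alpha''+w\alpha'}{1-|w|^2}\,(\bar\zeta-\bar w\zeta).\]
It follows that
\begin{equation}
\label{eq: resolvent}
\|(1+wU)\alpha''\|^2\leq(1-|w|^2)\,\|\alpha\|_w^2\qquad\text{for all }\alpha\in\mathcal H,
\end{equation}
and that $(\varphi_j(w)-\varphi_j(0))''=-w(1+wU)^{-1}\varphi_j(0)'$.

The forms $\varphi_j(0)$ are linearly independent on $V$. So there are smooth forms $\eta_1,\dots,\eta_g$ supported in $V$ such that the matrix
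\[\Psi(w)=\Big(\int\eta_k\wedge\varphi_j(w)\Big)_{k,j}\]
is invertible at $w=0$. Choose $f_k\in L^2(dA)$ such that $\int\eta_k\wedge\alpha=\langle\alpha'',f_k\rangle$ for all $\alpha\in\mathcal H$. By the spectral theorem for $U$, each entry of $\Psi$ is a constant plus $w$ times the Cauchy transform of a finite measure on the circle. Thus the entries of $\Psi$ and its determinant belong to the Nevanlinna class. At almost every point of the circle, $\Psi$ therefore has a finite radial limit, and this limit is invertible \cite{Du}.

On the other hand, $\bar\mu$ vanishes on $V$, so the $k$-th coordinate of $\Psi(w)c^y$ is $\int\eta_k\wedge\alpha_y$. By (\ref{eq: resolvent}),
\[\Big|\int\eta_k\wedge\alpha_y\Big|^2\leq(1-|w|^2)\,\big\|(1+\bar wU^*)^{-1}f_k\big\|^2\ \|\alpha_y\|_w^2.\]
The factor in front of $\|\alpha_y\|_w^2$ is the Poisson integral of a finite measure, so it is bounded along almost every radius. By (\ref{eq: small_form}), the radial limit of $\Psi$ at $e^{2it}$ annihilates $c(t)\neq0$ for almost every $t\in E$. This is a contradiction.
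\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: shy}]
The set of vector fields for which the conclusion fails is a Boolean combination of analytic sets, so it is universally measurable. The fields with a degenerate zero form a shy set, by Sard's theorem. Since the space is separable, it suffices to work near a field $X^0$ with non-degenerate zeros. Let $\Sigma^0$ be its zero set.

Moving one point of a divisor changes its linear equivalence class. So there is a smooth complex structure on $M$ for which the divisor $D$ of $X^0$ is not canonical. Choose a smooth field $Y^0$ which vanishes on $\Sigma^0$ and is $C^1$-close to $iX^0$. Let $P_0$ be a space of smooth fields for which evaluation $P_0\to\bigoplus_{p\in\Sigma^0}T_pM$ is an isomorphism, and let $P=\R Y^0\oplus P_0$.

For $X$ in a small neighbourhood $\mathcal U$ of $X^0$, there is a unique $Y(X)\in Y^0+P_0$ which vanishes at the zeros of $X$. It is $C^1$-close to $iX$. Hence $(X,Y(X))$ is a non-degenerate pencil, and its marked conformal structure is close to the chosen one. Being canonical is a closed condition, so Theorem \ref{thm: dichotomy} applies to all of these pencils.

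On the intersection of $\mathcal U$ with any translate of $P$, the map $X\mapsto Y(X)$ is a nowhere vanishing $C^1$ vector field. Its integral curves are the lines $u\mapsto X+uY(X)$, because the zeros do not move along them. Now $X+uY(X)$ is a positive multiple of $X_\theta$, with $\theta=\arctan u$. So the exceptional fields have zero measure on each integral curve. By Fubini's theorem, they have zero measure on the intersection of $\mathcal U$ with every translate of $P$. They therefore form a shy subset of $\mathcal U$.
\end{proof}

\end{document}
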